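\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ee}{\mathrm{e}}

\title{On the dimension of the span of shifted powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Garc\'ia-Marco, Koiran and Pecatte proved that $s$ complex shifted powers $(x-a_i)^{e_i}$ satisfying the P\'olya condition span a space of dimension at least about $0.292\,s$, and gave examples of dimension about $0.75\,s$. We improve both bounds. The dimension is always at least $0.445\,s$, and at least $(1/2-o(1))s$ when the exponents are evenly spread. On the other hand, it can be as small as $(1-1/\ee+o(1))s\approx 0.632\,s$. We also show that $s\geq \ee N$ shifted powers with exponents at least $N\geq1$ span a space of dimension at least $N+1$, which is the optimal bound in this range.
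\end{abstract}

\section{Introduction}

Let $\KK$ be a field of characteristic $0$. A \emph{shifted power} is a polynomial $(x-a)^m$ with \emph{node} $a\in\KK$ and \emph{exponent} $m\in\NN$. Our subject is the dimension of the span $\langle F\rangle$ of a family
\[
F=\{(x-a_i)^{e_i} : 1\leq i\leq s\},\qquad e_1\leq e_2\leq\dots\leq e_s,
\]
in which the pairs $(a_i,e_i)$ are distinct. Euler's number is written $\ee$.

A large family of small degree has a small span for trivial reasons. The following classical condition excludes this situation.

\begin{definition}
The family $F$ satisfies the \emph{P\'olya condition} if, for every $j\geq 0$, at most $j$ of its exponents are smaller than $j$. Equivalently, $e_i\geq i-1$ for all $i$.
\end{definition}

This condition passes to subfamilies. It does not imply linear independence, as the family $\{x,(x-1)^2,(x+1)^2\}$ shows. Garc\'ia-Marco, Koiran and Pecatte proved that it does force a span of linear dimension.

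\begin{theorem}[Theorem 4.8 in \cite{GKP}]\label{thm:old}
If a family $F$ of $s$ complex shifted powers satisfies the P\'olya condition, then $\dim\langle F\rangle\geq(1-\frac{\sqrt2}{2})(s-1)$.
\end{theorem}

For real nodes they obtained the bound $\lfloor s/2\rfloor+1$ from the Atkinson--Sharma theorem on Birkhoff interpolation \cite{AS}, which fails over $\CC$. The lowest dimension that they could reach, over either field, was $(3s-1)/4$ \cite[Lemma 4.5]{GKP}. They asked whether these bounds can be improved, and we are not aware of later progress on this question.

Let $\kappa$ be the lower limit, as $s\to\infty$, of the least value of $\dim\langle F\rangle/s$ over families of $s$ complex shifted powers satisfying the P\'olya condition. The results of \cite{GKP} give $0.292\leq\kappa\leq0.75$. Our main results, Theorems~\ref{thm:lower} and~\ref{thm:upper}, give
\[
0.445\ldots=\frac{1}{1+2\cos(2\pi/7)}\ \leq\ \kappa\ \leq\ 1-\frac1\ee=0.632\ldots
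\]
The lower bound rises to $1/2$ when the exponents are evenly spread (Proposition~\ref{prop:spread}), and the families behind the upper bound are of this kind. We do not determine $\kappa$, but our construction suggests the following answer.

\begin{conjecture}\label{conj}
We have $\kappa=1-1/\ee$.
\end{conjecture}

Theorem~\ref{thm:old} was derived from a bound for large exponents \cite[Proposition 4.6]{GKP}: if $e_i\geq N$ for all $i$, then
\begin{equation}\label{eq:oldbig}
\dim\langle F\rangle> s+N-\sqrt{s^2+N^2}.
\end{equation}
The right-hand side comes within a constant of $N$ only when $s$ is at least of order $N^2$. Theorem~\ref{thm:big} improves (\ref{eq:oldbig}) for all $s$ and $N$, and it gives the optimal bound $N+1$ as soon as $s\geq\ee N$.

\subsection*{Motivation and earlier work}

The study of such families comes from algebraic complexity, where one seeks explicit polynomials that are not short sums of shifted powers \cite{KKPS,GK}. Linear lower bounds over $\CC$ would follow from the conjectures on linear independence stated in \cite{GKP}. Those conjectures are not settled here, and dimension bounds are a step towards them. By the duality described in \cite{GK}, our results are also statements about the rank of Birkhoff interpolation problems with complex nodes; see \cite{LJR} for the classical theory.

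Our lower bounds start from the Pl\"ucker formula for a space of polynomials (see, e.g., \cite{EH}), which compares the roots of a Wronskian with its degree. Wronskians have long been applied to sums of powers \cite{NS}, and to shifted powers in \cite{KKPS,GKPrec}. What we add is an induction along the filtration by degree.

The upper bound builds on the relation of \cite{GK} between shifted powers at the vertices of a regular polygon and those at its centre. The example of \cite[Lemma 4.5]{GKP} uses this relation for a single centre. We iterate it, using large balls in cyclotomic lattices as almost invariant sets in the manner of F\o lner \cite{Fol}.

\subsection*{Organization of the paper}

Section~\ref{sec:wr} sets up the Wronskian inequalities. The lower bounds are proved in Section~\ref{sec:lower}, over any field of characteristic $0$. Section~\ref{sec:upper} contains the construction over $\CC$ and can be read independently.

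\section{Wronskian inequalities}\label{sec:wr}

\subsection{Definitions}\label{sec:def}

Let $F$ be nonempty, and set $V=\langle F\rangle$ and $n=\dim V$. The nonzero elements of $V$ have exactly $n$ different degrees $\delta_1<\dots<\delta_n$. Every exponent of $F$ is one of them, and $\delta_n=e_s$. For $1\leq l\leq n$ we use the following notation:
\begin{itemize}
\item $V_l$ is the subspace of elements of $V$ of degree at most $\delta_l$, so $\dim V_l=l$;
\item $c_l$ is the number of elements of $F$ of exponent $\delta_l$;
\item $C_l=c_1+\dots+c_l$, with $C_0=0$ and $C_n=s$;
\item $g_l=\delta_l+1-l$, so that $0\leq g_1\leq\dots\leq g_n$.
\end{itemize}
We also write $z_+=\max(z,0)$.

\subsection{Roots of the Wronskian}

The next lemma is a form of the Pl\"ucker formula, applied to each subspace $V_j$. Nodes may be repeated.

\begin{lemma}\label{lem:wr}
For $1\leq j\leq n$ we have
\begin{equation}\label{eq:wr}
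\sum_{i=1}^{C_j}(e_i+1-j)_+=\sum_{l=1}^{j}c_l\,(g_l+l-j)_+\ \leq\ \sum_{l=1}^{j}g_l .
\end{equation}
\end{lemma}

\begin{proof}
The equality is obtained by grouping equal exponents. Let $P$ be the Wronskian determinant of a basis of $V_j$. It is nonzero because the characteristic is $0$ \cite{BD}, and a change of basis multiplies it by a nonzero constant. Using a basis with degrees $\delta_1,\dots,\delta_j$, we get
\[
\deg P\leq\sum_{l=1}^j\delta_l-\binom j2=\sum_{l=1}^j g_l .
\]
Now fix $a\in\KK$. The nonzero elements of $V_j$ vanish at $a$ to exactly $j$ different orders $v_1<\dots<v_j$. Using a basis with these orders, we see that the multiplicity of $a$ as a root of $P$ is at least
\[
\sum_{l=1}^j v_l-\binom j2=\sum_{l=1}^j(v_l+1-l)\geq\sum_{l=1}^j(v_l+1-j)_+,
\]
where we used $v_l\geq l-1$. The exponents $e_i$ with $i\leq C_j$ and $a_i=a$ are distinct and occur among the $v_l$. Summing over the nodes $a$ proves the inequality.
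\end{proof}

\section{Dimension lower bounds}\label{sec:lower}

We keep the notation of Section~\ref{sec:def} throughout this section.

\subsection{Large exponents}

Here the P\'olya condition is not assumed. We take a linear combination of the inequalities (\ref{eq:wr}) in which every element of $F$ receives weight $1$.

\begin{theorem}\label{thm:big}
Let $N\geq1$ be an integer and assume that $e_i\geq N$ for all $i$. Then
\begin{equation}\label{eq:big}
\dim\langle F\rangle\geq\min_{0\leq y\leq1}\Big((1-y)s+N\big(1-(1-y)\ee^y\big)\Big).
\end{equation}
If moreover $s\geq\ee N$, then $\dim\langle F\rangle\geq N+1$.
\end{theorem}

\begin{proof}
The expression in (\ref{eq:big}) equals $N$ at $y=1$. We may therefore assume $n\leq N$, and we must prove (\ref{eq:big}) and $s<\ee N$.

Let $r$ be the number of indices $l$ with $\delta_l<N$. Set $b=n-r$ and $G=N-r$, so that $1\leq b\leq G$. We have $c_l=0$ for $l\leq r$. For $l>r$ we have $g_l\geq g_{r+1}\geq G$, and also $\delta_l+1-j>0$ for all $j\leq n$. Hence (\ref{eq:wr}) reads
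\begin{equation}\label{eq:Aj}
A_j:=\sum_{r<l\leq j}c_l(\delta_l+1-j)\leq\sum_{l\leq j}g_l\qquad(r<j\leq n).
\end{equation}
With $A_r=0$, we have $A_j-A_{j-1}=c_jg_j-C_{j-1}$ for $j>r$.

For $l=n,n-1,\dots,r+1$, define recursively
\[
\Lambda_l=1+\sum_{l<j\leq n}\lambda_j,\qquad \lambda_l=\Lambda_l/g_l ,
\]
and put $\lambda_{n+1}=0$. Then $\Lambda_n=1$ and $\Lambda_{l-1}=\Lambda_l(1+1/g_l)$, so $\Lambda_l\leq(1+1/G)^{n-l}$. Since $\Lambda_l$ decreases and $g_l$ does not, the sequence $\lambda_l$ is decreasing.

Multiply (\ref{eq:Aj}) by $\lambda_j-\lambda_{j+1}$ and sum over $j$. The left-hand side becomes
\[
\sum_{j>r}\lambda_j(c_jg_j-C_{j-1})=\sum_{l>r}c_l\Big(\lambda_lg_l-\sum_{j>l}\lambda_j\Big)=s .
\]
Consequently
\[
s\leq\lambda_{r+1}\sum_{l\leq r}g_l+\sum_{l>r}\Lambda_l
\leq r\Lambda_{r+1}+G\Big(\big(1+\tfrac1G\big)^b-1\Big)
\leq N\big(1+\tfrac1G\big)^b-G .
\]
With $y=b/G\in(0,1]$, this gives $s\leq N\ee^y-G<\ee N$. Finally,
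\[
N-n=(1-y)G\leq(1-y)(N\ee^y-s),
\]
which proves (\ref{eq:big}).
\end{proof}

The bound $N+1$ is attained when all exponents equal $N$. Taking $N$ to be the dimension of a given space, we obtain the following consequence.

\begin{corollary}
A subspace of $\KK[x]$ of dimension $n\geq1$ contains fewer than $\ee n$ shifted powers of exponent at least $n$.
\end{corollary}

\begin{remark}
For $0<y<1$ we have $\ee^{2y}<\frac{1+y}{1-y}$, that is, $(1-y)\ee^y<\sqrt{1-y^2}$. The minimum of $(1-y)s+N(1-\sqrt{1-y^2})$ on $[0,1]$ is the right-hand side of (\ref{eq:oldbig}), and it is not attained at an endpoint. So (\ref{eq:big}) is always larger. For $N=s$, it gives $0.669\,s$ instead of $0.585\,s$.
\end{remark}

\subsection{Families satisfying the P\'olya condition}

Set $\rho=2\cos(2\pi/7)=1.2469\ldots$ and $\gamma=1+\rho$. The equation $\rho^3+\rho^2-2\rho-1=0$ can be written as
\begin{equation}\label{eq:gamma}
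\rho^2(\gamma+1)=\gamma^2 .
\end{equation}
The induction below is used in two ways: on the elements of low degree, and on the derivatives of the elements of high degree.

\begin{theorem}\label{thm:lower}
Every family $F$ of $s\geq1$ shifted powers satisfying the P\'olya condition has $\dim\langle F\rangle\geq s/\gamma>0.445\,s$.
\end{theorem}

\begin{proof}
We prove $s\leq\gamma n$ by induction on $n$, starting from the empty family. Let $n\geq1$ and suppose that $s>\gamma n$.

For $0\leq l<n$, the first $C_l$ elements of $F$ satisfy the P\'olya condition and span a space of dimension at most $l$. By induction $C_l\leq\gamma l$. Therefore
\begin{equation}\label{eq:tail}
s-C_{l-1}>\gamma(n-l+1)\qquad(1\leq l\leq n).
\end{equation}

Next, fix $1\leq l\leq n$ and set $k=\delta_l+1$. Differentiating $k$ times maps $V$ onto a space of dimension $n-l$. This space contains the powers $(x-a_i)^{e_i-k}$ for $k<i\leq s$. They satisfy the P\'olya condition, since $e_i-k\geq(i-k)-1$. By induction $s-k\leq\gamma(n-l)$, an inequality which also holds trivially if $k\geq s$. It follows that $k>\gamma l$, that is,
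\begin{equation}\label{eq:gaps}
g_l>\rho\,l\qquad(1\leq l\leq n).
\end{equation}

Put $\psi_0=0$ and $\psi_l=(g_l+l-n)_+$ for $l\geq1$. This sequence is nondecreasing, and $\psi_n=g_n>0$. Summation by parts and (\ref{eq:tail}) give
\[
\sum_{l=1}^nc_l\psi_l=\sum_{l=1}^n(\psi_l-\psi_{l-1})(s-C_{l-1})>\gamma\sum_{l=1}^n\psi_l .
\]
By Lemma~\ref{lem:wr} with $j=n$, we deduce that $\sum_l(\gamma\psi_l-g_l)<0$.

Define $g(y)=g_{\lceil ny\rceil}/n$ for $0<y\leq1$. This function is nondecreasing, and $g(y)\geq\rho y$ by (\ref{eq:gaps}). Moreover,
\[
I:=\int_0^1\Big(\gamma\,(g(y)+y-1)_+-g(y)\Big)\,dy\leq\frac1{n^2}\sum_{l=1}^n(\gamma\psi_l-g_l)<0 .
\]
To reach a contradiction, set $p=1/(\gamma+1)$ and $q=\gamma p/\rho$. Then $0<p<q<1$ and $\rho(q-p)=p$. Since $g$ is nondecreasing,
\[
\int_0^pg\leq p\,g(p)\leq\rho\int_p^qg .
\]
The integrand of $I$ is at least $-g(y)$ on $(0,p]$, and at least $\rho g(y)-\gamma(1-y)$ on $(p,1]$. Using $\rho q=1-p=\gamma p$, we obtain
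\begin{align*}
I&\geq\rho\int_q^1g(y)\,dy-\gamma\int_p^1(1-y)\,dy\\
&\geq\frac{\rho^2(1-q^2)-\gamma(1-p)^2}{2}
=\frac12\Big(\rho^2-\frac{\gamma^2}{\gamma+1}\Big).
\end{align*}
The last expression is $0$ by (\ref{eq:gamma}), contradicting $I<0$.
\end{proof}

\subsection{Evenly spread exponents}

Given $\Delta\geq0$, we call $F$ \emph{$\Delta$-spread} if, for every $u\geq1$, any $u$ consecutive integers contain at most $u+\Delta$ exponents of $F$, counted with multiplicity. For $\Delta=o(s)$, the next result extends the real bound of \cite{GKP} asymptotically to complex nodes.

\begin{proposition}\label{prop:spread}
If $F$ is $\Delta$-spread and satisfies the P\'olya condition, then $n=\dim\langle F\rangle$ satisfies $s\leq2n+\sqrt{2n\Delta}$.
\end{proposition}

\begin{proof}
Put $\sigma_i=e_i+1-i\geq0$. For $i\leq i'$, the interval $[e_i,e_{i'}]$ contains at least $i'-i+1$ exponents, so $\sigma_i\leq\sigma_{i'}+\Delta$. Put $E_l=C_l-l$. It suffices to show that $E_j\leq j+\sqrt{2j\Delta}$ for $0\leq j\leq n$. Suppose that $j\geq1$ is the first index for which this fails.

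For $1\leq l\leq j$, set $i_l=E_j+l$. These indices are distinct and lie in $(j,C_j]$. Since $E_j>E_{l-1}$, we have $i_l>C_{l-1}+1$. The element of $F$ of index $C_{l-1}+1$ has exponent at least $\delta_l$, and hence
\[
g_l\leq E_{l-1}+\sigma_{C_{l-1}+1}\leq E_{l-1}+\sigma_{i_l}+\Delta .
\]
On the other hand, the left-hand side of (\ref{eq:wr}) is at least
\[
\sum_{i=j+1}^{C_j}(i-j+\sigma_i)\geq\frac{E_j^2}{2}+\sum_{l=1}^j\sigma_{i_l}.
\]
Lemma~\ref{lem:wr} and the minimality of $j$ now yield
\[
\frac{E_j^2}{2}\leq\sum_{l=0}^{j-1}(E_l+\Delta)\leq\frac{j^2}{2}+j\sqrt{2j\Delta}+j\Delta=\frac{(j+\sqrt{2j\Delta})^2}{2},
\]
a contradiction.
\end{proof}

\section{Dimension upper bounds}\label{sec:upper}

We now take $\KK=\CC$. We build the families in layers, each node carrying an arithmetic progression of exponents. If the previous layers span a proportion $r$ of the ambient space, the next layer is chosen so that a proportion close to $r$ of it is redundant.

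\subsection{Periodic systems}

Let $L=\CC((t))$ be the field of formal Laurent series. For $k\geq1$, let $L_k=\CC((t^k))$, a subfield over which $L$ has dimension $k$. Let $\xi_k=\exp(2\pi i/k)$ and $\cO_k=\ZZ[\xi_k]$. The ring $\cO_k$ is a free abelian group of finite rank, and $\cO_k\subseteq\cO_{k'}$ when $k$ divides $k'$.

For $Z\subset\CC$, let $\cE(Z)\subset L$ be the $\CC$-span of the series $\exp(at)$ with $a\in Z$. These series are linearly independent over $\CC$.

\begin{definition}
A \emph{system} of period $k$ is a finite set $X\subset\cO_k$ together with a positive divisor $k_a$ of $k$ for each $a\in X$. Its \emph{weight}, \emph{space} and \emph{density} are, respectively,
\[
\alpha=\sum_{a\in X}\frac1{k_a},\qquad W=\sum_{a\in X}L_{k_a}\exp(at),\qquad r=\frac1k\dim_{L_k}W .
\]
\end{definition}

Note that $\dim_{L_{k'}}W=rk'$ for every multiple $k'$ of $k$. The weight controls the size of the associated families, and the density controls their dimension.

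\begin{lemma}\label{lem:family}
Consider a system of period $k$, weight $\alpha\leq1$ and density $r$. For every positive multiple $d$ of $k$, the family
\[
F_d=\{(x+a)^{d-1-m} : a\in X,\ 0\leq m<d,\ k_a\mid m\}
\]
has $\alpha d$ elements, satisfies the P\'olya condition, and is $|X|$-spread. Moreover, $\dim\langle F_d\rangle\leq rd$.
\end{lemma}

\begin{proof}
The exponents at the node $-a$ are the integers in $[0,d)$ congruent to $-1$ modulo $k_a$. There are $d/k_a$ of them. At most $\lfloor j/k_a\rfloor$ are smaller than $j$, and at most $u/k_a+1$ lie among $u$ consecutive integers. Summing over $a$ proves the first three assertions.

Let $D=d/dx$, and define a $\CC$-linear map $T:\CC[[t]]\to\CC[x]$ by $T(f)=f(D)\,x^{d-1}$. It vanishes on $t^d\CC[[t]]$. By Taylor's formula,
\[
T\big(t^m\exp(at)\big)=\frac{(d-1)!}{(d-1-m)!}\,(x+a)^{d-1-m}\qquad(0\leq m<d).
\]
Thus $\langle F_d\rangle\subseteq T(W^+)$, where $W^+=W\cap\CC[[t]]$.

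The ring $\CC[[t^k]]$ is a principal ideal domain, and $\CC[[t]]$ is a free module of rank $k$ over it. The submodule $W^+$ is therefore free, of rank at most $\dim_{L_k}W=rk$. So $W^+/t^dW^+$ has dimension at most $rk\cdot d/k=rd$ over $\CC$, and the same bound holds for $T(W^+)$.
\end{proof}

\subsection{Adding a layer}

The following lemma is the key step. It shows that a space of density $r$ contains a proportion close to $r$ of suitable finite-dimensional spaces of exponential sums.

\begin{lemma}\label{lem:share}
Consider a system of period $k$, with space $W$ and density $r$, and let $0<\theta<1$. There are arbitrarily large finite sets $Z\subset\cO_k$ such that
\[
\dim_\CC\big(W\cap\cE(Z)\big)\geq\theta r|Z| .
\]
\end{lemma}

\begin{proof}
Write $\xi=\xi_k$. For $m\geq0$, the series
\[
\chi_m=\sum_{j=0}^{k-1}\xi^{-jm}\exp(\xi^jt)=k\sum_{\substack{q\geq0\\ q\equiv m\ (\mathrm{mod}\ k)}}\frac{t^q}{q!}
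\]
is a nonzero element of $t^mL_k$. Hence $L_k\chi_m=L_kt^m$. Over $L_k$, the space $W$ is spanned by the series $t^m\exp(at)$ with $a\in X$ and $k_a\mid m$. It is therefore also spanned by the corresponding series $\chi_m\exp(at)$, which belong to $\cE(\cO_k)$. So $W$ has an $L_k$-basis $b_1,\dots,b_{rk}$ contained in $\cE(\cO_k)$.

The group $\cO_k$ is a lattice in the real vector space $\cO_k\otimes_\ZZ\RR$. Equip this space with a Euclidean norm invariant under multiplication by $\xi$, obtained by averaging any scalar product. Let $B_R$ be the finite set of elements of $\cO_k$ of norm at most $R$. Choose $R_0$ such that all the $b_i$ lie in $\cE(B_{R_0})$.

The set $B_R$ is a union of at least $|B_R|/k$ orbits under multiplication by $\xi$. For each orbit $O$, put $h_O=\sum_{a\in O}\exp(at)$. This series is invariant under $t\mapsto\xi t$, so it belongs to $L_k$. The $h_O$ are linearly independent over $\CC$, and the $b_i$ are linearly independent over $L_k$. It follows that the products $h_Ob_i$ are linearly independent over $\CC$.

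There are at least $r|B_R|$ such products, and they all lie in $W\cap\cE(B_{R+R_0})$. The number of lattice points in a ball is asymptotically proportional to its volume, so $|B_R|/|B_{R+R_0}|\to1$ as $R\to\infty$. We can thus take $Z=B_{R+R_0}$ for any large enough $R$.
\end{proof}

\begin{proposition}\label{prop:layer}
Suppose that there is a system of weight $\alpha$ and density $r$, and let $\beta>0$ and $0<\eta<\beta$. Then there is a system whose weight $\alpha'$ and density $r'$ satisfy
\[
\alpha+\beta-\eta\leq\alpha'\leq\alpha+\beta,\qquad 1-r'\geq(1-\beta)(1-r)-\eta .
\]
\end{proposition}

\begin{proof}
Let $X$, $k$ and $W$ be the set, period and space of the given system. Take $Z$ as in Lemma~\ref{lem:share}, with $\theta=1-\eta/\beta$. Let $k'$ be the least multiple of $k$ such that $k'\geq|Z|/\beta$. We form a system of period $k'$ on $X\cup Z$ by keeping $k_a$ for $a\in X$ and setting $k_a=k'$ for $a\in Z\setminus X$.

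The weight increases by $|Z\setminus X|/k'$. This quantity is at most $\beta$ and tends to $\beta$ as $|Z|\to\infty$. So the bounds on $\alpha'$ hold when $Z$ is large enough.

Let $H$ be a complement of $W\cap\cE(Z)$ in $\cE(Z)$, so that $\dim_\CC H\leq(1-\theta r)|Z|$. Since $W$ is stable under multiplication by $L_{k'}$, the new space is contained in the $L_{k'}$-span of $W$ and $H$. Therefore $r'k'\leq rk'+(1-\theta r)|Z|$. As $r\leq1$, this gives
\[
r'\leq r+\beta(1-\theta r)\leq r+\beta(1-r)+\eta . \qedhere
\]
\end{proof}

\begin{theorem}\label{thm:upper}
For every $\varepsilon>0$ there is a constant $\Delta$ with the following property. For all large enough $s$, some $\Delta$-spread family $F$ of $s$ complex shifted powers satisfies the P\'olya condition and has
\[
\dim\langle F\rangle\leq\Big(1-\frac1\ee+\varepsilon\Big)s .
\]
\end{theorem}

\begin{proof}
Start from the empty system of period $1$, whose weight and density are $0$. Apply Proposition~\ref{prop:layer} $J$ times, with $\beta=1/J$ and $\eta=1/J^2$, where $J\geq2$. The resulting system satisfies
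\[
1-\frac1J\leq\alpha\leq1,\qquad r\leq1-\Big(1-\frac1J\Big)^J+\frac1J .
\]
Fix $J$ large enough that $r/\alpha<1-1/\ee+\varepsilon$. Let $k$ be the period of this system, and put $\Delta=|X|$.

Given $s$, let $d$ be the least multiple of $k$ with $\alpha d\geq s$, and let $F$ consist of any $s$ elements of $F_d$. By Lemma~\ref{lem:family}, this family is $\Delta$-spread, satisfies the P\'olya condition, and has
\[
\dim\langle F\rangle\leq rd\leq\frac r\alpha\,s+k .
\]
This proves the theorem for large $s$.
\end{proof}

\begin{remark}
Two layers of weight close to $1/2$ give the constant $3/4$ of \cite[Lemma 4.5]{GKP}. Three layers of weight close to $1/3$ already give $19/27<3/4$.
\end{remark}

\section{Conclusion}

The best constant in Theorem~\ref{thm:old} lies between $0.445$ and $1-1/\ee$. For families that are $o(s)$-spread, it lies between $1/2$ and $1-1/\ee$. Conjecture~\ref{conj} remains open in both cases.

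We expect that a lower bound above $1/2$ will need a tool other than Lemma~\ref{lem:wr}. Indeed, the data $\delta_l=2l-1$ and $c_l=2$ are compatible with the P\'olya condition, and they make both sides of (\ref{eq:wr}) equal to $j^2/2+O(j)$.

The construction of Section~\ref{sec:upper} relies on roots of unity of high order, so it says nothing about real nodes. Over $\RR$, we do not know whether the constant $3/4$ can be lowered.

\begin{thebibliography}{99}

\bibitem{AS} K. Atkinson and A. Sharma. A partial characterization of poised Hermite--Birkhoff interpolation problems. \emph{SIAM J. Numer. Anal.} 6 (1969), 230--235.

\bibitem{BD} A. Bostan and P. Dumas. Wronskians and linear independence. \emph{Amer. Math. Monthly} 117 (2010), 722--727.

\bibitem{EH} D. Eisenbud and J. Harris. Divisors on general curves and cuspidal rational curves. \emph{Invent. Math.} 74 (1983), 371--418.

\bibitem{Fol} E. F\o lner. On groups with full Banach mean value. \emph{Math. Scand.} 3 (1955), 243--254.

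\bibitem{GK} I. Garc\'ia-Marco and P. Koiran. Lower bounds by Birkhoff interpolation. \emph{J. Complexity} 39 (2017). arXiv:1507.02015.

\bibitem{GKPrec} I. Garc\'ia-Marco, P. Koiran and T. Pecatte. Reconstruction algorithms for sums of affine powers. arXiv:1607.05420, 2016.

\bibitem{GKP} I. Garc\'ia-Marco, P. Koiran and T. Pecatte. On the linear independence of shifted powers. arXiv:1705.03842, 2017.

\bibitem{KKPS} N. Kayal, P. Koiran, T. Pecatte and C. Saha. Lower bounds for sums of powers of low degree univariates. In \emph{Proc. ICALP}, 2015.

\bibitem{LJR} G. G. Lorentz, K. Jetter and S. D. Riemenschneider. \emph{Birkhoff Interpolation}. Encyclopedia of Mathematics and its Applications 19, 1983.

\bibitem{NS} D. J. Newman and M. Slater. Waring's problem for the ring of polynomials. \emph{J. Number Theory} 11 (1979), 477--487.

\end{thebibliography}

\end{document}
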